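\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Zagier $L$-series along quadratic polynomials]{Spectral decomposition formula for Zagier $L$-series along quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the sum of Zagier $L$-series over the values of any integral quadratic polynomial with distinct roots through a moment of twisted symmetric square $L$-functions. We find the best possible exponent in the resulting asymptotic formula, and evaluate the first moment of $L(1/2,\chi_D)$ over the fundamental discriminants represented by the polynomial.
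\end{abstract}

\keywords{L-functions; Weil representation; Kuznetsov trace formula}
\subjclass[2010]{Primary: 11F12; 11F27; 11F30; 11M06}
\maketitle

\section{Introduction}

Throughout the paper, $P(l)=Al^2+Bl+C\in\Z[l]$ with $A\ne0$ and $\Delta:=B^2-4AC\ne0$. We study smooth sums over $l$ of $\LL_{P(l)}(s)$, where
\[
\LL_D(s)=\frac{\zeta(2s)}{\zeta(s)}\sum_{q\ge1}\frac{\#\{x\bmod 2q:\ x^2\equiv D\bmod 4q\}}{q^s}
\]
is the $L$-series of Zagier \cite{Z}, continued meromorphically to $\C$.

To our knowledge, such sums have been decomposed spectrally for two families. Balkanova and Frolenkov \cite{BF} treated $P(l)=l^2-4n^2$, which is related to prime geodesics. For $P(l)=l^2-4$, Balkanova, Frolenkov and Risager \cite{BFR} deduced that the error term in the sum over $l\le X$ at $s=1/2$ is $\Omega(X^{1/2})$. Motivated by the second moment of symmetric square $L$-functions, Balkanova \cite[Theorems 1.1, 1.2]{Bal} treated $P(l)=n^2-4l^2$. She evaluated products of Gauss sums case by case and obtained forms of level $4$ for even $n$, and of levels $16$ and $64$ for odd $n$. The parallel problem for Hecke eigenvalues along quadratic polynomials was studied by Blomer \cite{Blo} and by Templier and Tsimerman \cite{TT}.

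In both families $|A|$ is a square and the roots are rational. Here we prove a single formula for all $P$. As in \cite{BF,Bal}, we dualize the sum over $l$ and apply the Kuznetsov formula. The new point is that the resulting exponential sums are exactly Kloosterman sums for a Weil representation of rank two. No Gauss sum has to be evaluated, and unitarity of the representation gives estimates uniform in $P$.

Call $P$ \emph{normalized} if $4\mid A$, $4\mid B$ and $C\equiv0,1\pmod 4$. Since $\LL_D=0$ for $D\equiv2,3\pmod4$, splitting $l$ into classes modulo $4$ reduces every $P$ to this case. Put $l_0=-B/(2A)$, and for normalized $P$ let
\[
N=|A|,\quad \eta=\sgn A,\quad \delta=\frac{1-\eta}2,\quad m=\frac{\Delta}{16N},\quad R=\frac{\sqrt{|\Delta|}}{2N}.
\]
Let $\rho$ be the Weil representation of $\Gamma=\SL_2(\Z)$ attached to the form $Q(v)=Nv_1^2/4-\eta v_2^2$ on $\Z^2$. It has level $N$ and acts on $\C[\mathcal A]$, where $\mathcal A=(\frac2N\Z\times\frac12\Z)/\Z^2$. Set $\alpha_h=(2h/N,0)$ and $\beta=(-l_0,C/2)$.

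A form of weight $k$ is a function $f=(f_\alpha)_{\alpha\in\mathcal A}$ satisfying $f(\gamma z)=e^{ik\arg(cz+d)}\rho(\gamma)f(z)$. We write $\int\cdots df$ for the total of
\begin{itemize}
\item the sums over orthonormal bases of Maass cusp forms of weights $k=0,1$, with eigenvalues $1/4+t_f^2$;
\item the sums over orthonormal bases of holomorphic cusp forms of weights $k\ge2$, multiplied by $y^{k/2}$, with $2it_f=k-1$;
\item the integrals $\frac1{4\pi}\sum_{\uu}\int_\R dt$ over the Eisenstein series $E_\uu(z,1/2+it)$ of weights $k=0,1$ (see Section \ref{sec:weil}), with $t_f=t$.
\end{itemize}
The non-constant part of $f_\alpha$ is written as
\[
\sum_{0\ne n\in Q(\alpha)+\Z}\frac{c_f(\alpha,n)}{\sqrt{|n|}}W_{\sgn(n)k/2,it_f}(4\pi|n|y)e(nx),
\]
and we define
\[
L(s,f)=\zeta(2s)\sum_{h\ge1}\overline{c_f(\alpha_h,h^2/N)}\,h^{-s}.
\]
Away from the primes dividing $N$, this is a twisted symmetric square $L$-function (Lemma \ref{lem:euler}). With $t=t_f$, let
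\[
\BB_f(x)=\begin{cases}
\dfrac{4\pi i\,t^k}{\sinh 2\pi t}\bigl(J_{2it}(x)-(-1)^kJ_{-2it}(x)\bigr),& m>0,\ k\le1,\\
4i^k\Gamma(k)J_{k-1}(x),& m>0,\ k\ge2,\\
8i^kK_{2it}(x),& m<0,\ k\le1,\\
0,& m<0,\ k\ge2.
\end{cases}
\]
Define $j=j_f\in\{0,1\}$ by $j\equiv k+\delta\pmod 2$. For a Schwartz function $\omega$ let $\widehat\omega(x)=\int\omega(y)e(-xy)dy$, $\omega_j(x)=\frac12(\widehat\omega(x)+(-1)^j\widehat\omega(-x))$, and
\[
\psi_j(x)=\Bigl(\frac{x}{2\pi R}\Bigr)^s\omega_j\Bigl(\frac{x}{2\pi R}\Bigr),\qquad
\Psi(f)=\int_0^\infty\BB_f(x)\psi_{j}(x)\frac{dx}x.
\]

For any $P$ and any periodic function $g$, let $\Sg_{P,g}(s)$ be the mean value of $l\mapsto g(l)\LL_{P(l)}(s)$ for $\Re s>2$. The quotient $\Sg_{P,g}(s)/\zeta(2s)$ is holomorphic for $\Re s>0$ (Lemma \ref{lem:diag}). Put
\begin{gather*}
\XX(D,s)=\frac{(2\pi)^s}{\pi}\Gamma(1-s)|D|^{1/2-s}\begin{cases}\sin(\pi s/2),&D>0,\\ \cos(\pi s/2),&D<0,\end{cases}\\
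\mathfrak M_{P,g}(y,s)=\Sg_{P,g}(s)+\XX(P(y),s)\Sg_{P,g}(1-s).
\end{gather*}
The last function is holomorphic at $s=1/2$ because $\XX(D,1/2)=1$.

\begin{thm}\label{thm:1}
Let $P$ be normalized and let $\omega$ be a Schwartz function. For $0<\Re s<1$,
\begin{multline}\label{eq:main}
\sum_{l\in\Z}\omega(l-l_0)\LL_{P(l)}(s)=\int_\R\omega(y-l_0)\mathfrak M_{P,1}(y,s)dy\\
+2i^{-\delta}\sqrt N\int c_f(\beta,m)L(s,f)\Psi(f)\,df.
\end{multline}
For the finitely many exceptional Maass forms, $\Psi(f)$ is defined by meromorphic continuation when $\Re s\le2|\Im t_f|$.
\end{thm}

\begin{remark}
For $P(l)=n^2-4l^2$ we have $N=4$, only odd weights occur, and each $f_\alpha(4z)$ has level $16$ and nebentypus $\chi_4$. So even in the case of \cite{Bal}, neither level $64$ nor a distinction by the parity of $n$ is needed.
\end{remark}

Let $\theta$ be the supremum of $|\Im t|$ over the Maass cusp forms of weight zero for all congruence subgroups. Kim and Sarnak \cite{KS} proved that $\theta\le7/64$, and Selberg's conjecture is that $\theta=0$.

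\begin{thm}\label{thm:2}
Let $P$ be arbitrary, let $g$ have period $q$, and put $\|g\|^2=\sum_{l\bmod q}|g(l)|^2$ and $Z=1+|\Delta/A|$. For a Schwartz function $V$, $\Re s=1/2$ and $X\ge\sqrt{Z/|A|}$, the difference
\[
\mathcal E(X)=\sum_{l}g(l)V\Bigl(\frac{l-l_0}X\Bigr)\LL_{P(l)}(s)-\int_\R V\Bigl(\frac{y-l_0}X\Bigr)\mathfrak M_{P,g}(y,s)dy
\]
satisfies
\[
\mathcal E(X)\ll\|g\|\,(q|A|X)^{1/2+\ep}Z^{1/2}\bigl(|A|X^2/Z\bigr)^{\theta}.
\]
The constant depends only on $s$, $\ep$ and finitely many seminorms of $V$. If $A<0$ and $V$ is even, then $\theta$ may be replaced by $0$.
\end{thm}

For fixed $P$ and $g$ the error term is $O(X^{1/2+2\theta+\ep})$. This exponent cannot be lowered.

\begin{thm}\label{thm:3}
Let $g=1$.

{\rm(i)} For $s=1/2$ and every normalized $P$ there is a $V$ such that $\mathcal E(X)=\Omega(X^{1/2})$.

{\rm(ii)} If $1/4-\nu^2$ with $\nu>0$ is a cuspidal eigenvalue of a congruence subgroup, then $\mathcal E(X)=\Omega(X^{1/2+2\nu})$ for some $P$, some $V$ and some $s$ with $\Re s=1/2$.
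\end{thm}

Thus the exact exponent is unconditionally $1/2$ for each polynomial $n^2-4l^2$, $n\ge1$. The bound $O(X^{1/2+\ep})$ for all $P$, $V$ and $s$ is equivalent to Selberg's conjecture, which we do not prove.

The uniformity in Theorem \ref{thm:2} suffices to pass to primitive characters. Let $\Omega_p$ be the set of $l\in\Z_p$ with $p^2\nmid P(l)$ if $p$ is odd, and with $P(l)\equiv1\pmod4$ or $P(l)\equiv8,12\pmod{16}$ if $p=2$.

\begin{thm}\label{thm:4}
Suppose that some value of $P$ is a fundamental discriminant, and let $V\in C_c^\infty(\R)$. Then
\[
\sum_{P(l)\ \mathrm{fund.}}V\Bigl(\frac lX\Bigr)L(\tfrac12,\chi_{P(l)})=c_P\widehat V(0)X\log X+c_{P,V}X+O\bigl(X^{\frac{10}{11-8\theta}+\ep}\bigr),
\]
where $c_{P,V}$ is a constant and
\[
c_P=\prod_p\Bigl(1-\frac1p\Bigr)\int_{\Omega_p}\Bigl(1-\frac{\chi_{P(l)}(p)}{\sqrt p}\Bigr)^{-1}dl>0.
\]
In particular, the error term is $O(X^{80/81+\ep})$. Moreover, for $\gg X^{2/3-\ep}$ integers $1\le l\le X$, the value $P(l)$ is fundamental and $L(1/2,\chi_{P(l)})\ne0$.
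\end{thm}

Section \ref{sec:prelim} contains the tools. In Section \ref{sec:diag} we obtain the decomposition for large $\Re s$. Sections \ref{sec:special} and \ref{sec:sym} deal with $\Psi(f)$ and $L(s,f)$, and Section \ref{sec:cont} with the continuous spectrum. The theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Zagier $L$-series}
By \cite[Proposition 3]{Z}, $\LL_0(s)=\zeta(2s-1)$, and for $D=D_0F^2$ with $D_0$ fundamental (we allow $D_0=1$)
\begin{gather}
\LL_D(s)=L(s,\chi_{D_0})\sum_{r\mid F}\mu(r)\chi_{D_0}(r)r^{-s}\sigma_{1-2s}(F/r),\label{eq:zag}\\
\LL_D(s)=\XX(D,s)\LL_D(1-s).\label{eq:fe}
\end{gather}
Writing $x=2u$ and detecting $q\mid u^2-D/4$ by additive characters, we get for $D\equiv0,1\pmod 4$ and $\Re s>2$
\begin{equation}\label{eq:add}
\LL_D(s)=\zeta(2s)\sum_{c\ge1}\frac1{c^{1+s}}\sideset{}{^*}\sum_{d\bmod c}\ \sum_{u\in(D/2+\Z)/c\Z}e\Bigl(\frac{d(u^2-D/4)}c\Bigr).
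\end{equation}

\subsection{The Weil representation and Kloosterman sums}\label{sec:weil}
Let $Q$ be a non-degenerate integral form on $\Z^r$ with signature $\sigma=b^+-b^-$, bilinear form $(v,v')=Q(v+v')-Q(v)-Q(v')$ and discriminant group $\mathcal A$. The standard generators $\mathsf T,\mathsf S$ of $\Gamma$ (of its double cover if $r$ is odd) act unitarily by
\[
\rho(\mathsf T)\ee_\alpha=e(Q(\alpha))\ee_\alpha,\qquad
\rho(\mathsf S)\ee_\alpha=\frac{e(-\sigma/8)}{\sqrt{|\mathcal A|}}\sum_{\alpha'}e(-(\alpha,\alpha'))\ee_{\alpha'}.
\]
We always write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, lifted by the principal square root. For $c>0$, Shintani's formula (\cite[Proposition 1.6]{Shn}, see also \cite[(3.3)]{AAW}), applied to $-\gamma^{-1}$, reads
\begin{equation}\label{eq:shintani}
\langle\rho(\gamma)^{-1}\ee_\alpha,\ee_{\alpha'}\rangle=\frac{e(\sigma/8)}{\sqrt{c^r|\mathcal A|}}\sum_{v\in(\alpha'+\Z^r)/c\Z^r}e\Bigl(\frac{(\alpha,v)-aQ(\alpha)-dQ(v)}c\Bigr).
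\end{equation}
For our binary form we have $\sigma=2\delta$ and $|\mathcal A|=N$. With $\chi=(\frac A\cdot)$, the classical transformation law of theta series gives
\begin{equation}\label{eq:torus}
\rho(\gamma)\ee_\alpha=\chi(d)\ee_{d\alpha}\quad\text{if } b\equiv c\equiv0\pmod N.
\end{equation}
In particular $f_{-\alpha}=(-1)^jf_\alpha$. Let $\mathcal V_k$ be the subspace on which $\rho(-I)=(-1)^k$, and put $c_f(n)=\sum_\alpha c_f(\alpha,n)\ee_\alpha$.

The Poincar\'e series of weight $k$ with a $\mathcal V_k$-valued seed $\Phi$ is
\[
U_\Phi(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}e^{-ik\arg(cz+d)}\rho(\gamma)^{-1}\Phi(\gamma z).
\]
The Eisenstein series $E_\uu(z,w)$ has seed $y^w\uu$, where $\uu$ runs over an orthonormal basis of the $\mathsf T$-invariant vectors in $\mathcal V_k$. If $\rho(\mathsf T)\uu=e(n)\uu$ and $\rho(\mathsf T)\vv=e(m)\vv$, we set
\[
S_c(\uu,n;\vv,m)=\sideset{}{^*}\sum_{d\bmod c}\langle\rho(\gamma)^{-1}\uu,\vv\rangle e\Bigl(\frac{an+dm}c\Bigr),
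\]
where $\gamma\in\Gamma$ is any matrix with bottom row $(c,d)$. We shall use the integrals \cite[7.621.11, 3.384.9]{GR}
\begin{gather}
\int_0^\infty y^{w-2}e^{-y/2}W_{k/2,it}(y)dy=\frac{\Gamma(w-\frac12+it)\Gamma(w-\frac12-it)}{\Gamma(w-k/2)},\label{eq:mellin}\\
\int_\R\frac{y^we(-nx)\,dx}{e^{ik\arg z}|z|^{2w}}=\frac{e(-k/4)\pi^w|n|^{w-1}}{\Gamma(w\pm k/2)}W_{\pm\frac k2,w-\frac12}(4\pi|n|y),\label{eq:fourier}
\end{gather}
where $\pm$ is the sign of $n\neq0$.

\subsection{Kuznetsov trace formula}

\begin{lem}\label{lem:kuz}
Let $\kappa\in\{0,1\}$, $\uu\in\mathcal V_\kappa$, $n>0$, $m\ne0$. Let $\psi(x)=x^s\phi(x)$, where $\phi$ is a Schwartz function and $\Re s$ is large. Then
\begin{multline*}
\sum_{c\ge1}\frac{S_c(\uu,n;\vv,m)}c\psi\Bigl(\frac{4\pi\sqrt{n|m|}}c\Bigr)\\
=\int_{k\equiv\kappa\,(2)}\overline{\langle c_f(n),\uu\rangle}\langle c_f(m),\vv\rangle\int_0^\infty\BB_f(x)\psi(x)\frac{dx}x\,df.
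\end{multline*}
\end{lem}

\begin{proof}
We may assume that $\vv\in\mathcal V_\kappa$. Let $m>0$. Both sides make sense for every unitary representation of $\SL_2(\Z/N\Z)$ and are additive in orthogonal sums, so it suffices to treat the regular representation. This is the sum of the representations induced from the characters $\xi(d)$, $\xi\bmod N$, of the group $\{b\equiv c\equiv0\bmod N\}$. That group is conjugate to $\Gamma_0(N^2)$, and all its cusps are singular and of width $N$. In an induced representation, the $e(n)$-eigenspace of $\mathsf T$ has an orthonormal basis indexed by the cusps. For such vectors the assertion is the Kuznetsov formula for $(\Gamma_0(N^2),\xi)$ at a pair of cusps with frequencies $Nn$, $Nm$; see \cite[Lemma 4.5]{Dra}.

For $m<0$ the kernel is printed in \cite{Dra} with $i^{-\kappa}$ in place of $i^\kappa$, so we derive this case directly, following \cite[Chapter 2]{Mot}. Take the Poincar\'e series of weight $\kappa$ with seeds $y^{w_1}e(nz)\uu$ and $y^{\overline{w_2}}e(m\bar z)\vv$, where $w_{1},w_2=2\pm ir$. By unfolding, their inner product is
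\[
\sum_c\frac{S_c}{c^{2w_1}}\iint_{y>0} e^{-i\kappa\arg z}\frac{y^{2}}{|z|^{2w_1}}\,e\Bigl(|m|z-\frac n{c^2z}\Bigr)dx\,dy .
\]
Pass to polar coordinates and rotate each ray to the imaginary axis. The radial integral is a $K$-Bessel function and the angular one is a beta integral, so we obtain
\[
\frac{i^{-\kappa}\pi\,(n/|m|)^{-ir}}{\Gamma(w_1-\kappa/2)\Gamma(w_2+\kappa/2)}\sum_c\frac{S_c}{c^{4}}K_{2ir}\Bigl(\frac{4\pi\sqrt{n|m|}}c\Bigr).
\]
By Parseval's identity and \eqref{eq:mellin}, the same inner product equals
\begin{multline*}
\frac{(4\pi)^{-2}n^{1/2-w_1}|m|^{1/2-w_2}}{\Gamma(w_1-\kappa/2)\Gamma(w_2+\kappa/2)}\\
\times\int_{k=\kappa}\overline{\langle c_f(n),\uu\rangle}\langle c_f(m),\vv\rangle\prod_{\pm,\pm}\Gamma(\tfrac32\pm ir\pm it_f)\,df.
\end{multline*}
The product equals $2\int_0^\infty K_{2ir}(x)K_{2it_f}(x)x^2dx$ by \cite[6.576.4]{GR}. This proves the formula for $\psi(x)=x^3K_{2ir}(x)$. The general case follows by inserting the Kontorovich--Lebedev expansion of $x^{-3}\psi(x)$, exactly as in weight zero.
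\end{proof}

\subsection{A large sieve inequality}
Put $\varpi_f=1/\cosh\pi t_f$ for $k\le1$ and $\varpi_f=\Gamma(k)$ for $k\ge2$, and let
\[
\|F\|_M^2=\int\varpi_f(1+|t_f|)^{-M}|F(f)|^2df.
\]
Put $\nu_f=|\Im t_f|\le\theta$ if $k=0$, and $\nu_f=0$ otherwise. Recall that $t_f$ is real when $k=1$.

\begin{lem}\label{lem:ls}
Let $b(\alpha,n)$ be supported on finitely many pairs with $n$ of one sign, and let $\rho(\mathsf T)\vv=e(m)\vv$. With constants depending only on $\ep$,
\begin{gather}
\Bigl\|\sum b(\alpha,n)c_f(\alpha,n)\Bigr\|_4^2\ll\sum|b(\alpha,n)|^2(1+|n|)^{1+\ep},\label{eq:ls}\\
\bigl\|\langle c_f(m),\vv\rangle(1+1/|m|)^{\nu_f}\bigr\|_4^2\ll|\vv|^2(1+|m|)^{1+\ep}.\label{eq:ls2}
\end{gather}
\end{lem}

\begin{proof}
The function $\sum_{\Gamma_\infty\backslash\Gamma}\min(1,\Im\gamma z)^{1+\ep}$ is bounded and $\rho$ is unitary. By Cauchy's inequality and unfolding,
\[
\langle U_\Phi,U_\Phi\rangle\ll\int_0^\infty\!\!\int_0^1|\Phi(z)|^2(1+1/y)^{1+\ep}\frac{dx\,dy}{y^2}.
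\]
Apply Bessel's inequality to $U_\Phi$, where $\Phi$ is the projection to $\mathcal V_k$ of
\[
\sum\overline{b(\alpha,n)}\,|n|^{-1/2}(4\pi|n|y)^we^{-2\pi|n|y}e(nx)\ee_\alpha .
\]
Up to the factor $4\pi$, the modulus of $\langle f,U_\Phi\rangle$ is that of $\sum b(\alpha,n)c_f(\alpha,n)$ times \eqref{eq:mellin}, with $k$ replaced by $k\sgn n$. Let $\Sigma$ be the right side of \eqref{eq:ls}.

For $k\le1$ take $w=2+iT$ with $T\in\Z$. Then $\langle U_\Phi,U_\Phi\rangle\ll\Sigma$, and by Stirling's formula the squared modulus of \eqref{eq:mellin} is $\gg\varpi_f(1+|T|)^{-2}$ for $|t_f-T|\le1$. For $k\ge2$ take $w=k/2+1$. Then $\langle U_\Phi,U_\Phi\rangle\ll k\Gamma(k)\Sigma$, and \eqref{eq:mellin} equals $\Gamma(k)$. Summation over $T$ and $k$ gives \eqref{eq:ls}.

In \eqref{eq:ls2} it remains to treat $|m|<1$ and $\nu_f>0$. Use the seed $1_{[1,2]}(y)e(mx)\vv$ and note that, for $1\le y\le2$,
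\[
|m|^{-1/2}W_{0,\nu}(4\pi|m|y)=2\sqrt yK_\nu(2\pi|m|y)\gg|m|^{-\nu},
\]
because $x^\nu K_\nu(x)$ is decreasing.
\end{proof}

\section{Diagonal and non-diagonal terms}\label{sec:diag}

From now on $P$ is normalized unless stated otherwise. Write $\Sg=\Sg_{P,1}$, and let $\mathcal Z(s)$ denote the last term of \eqref{eq:main}.

\begin{lem}\label{lem:large}
For large $\Re s$ the left side of \eqref{eq:main} equals $\widehat\omega(0)\Sg(s)+\mathcal Z(s)$.
\end{lem}

\begin{proof}
For $v=(l-l_0,u)\in\beta+\Z^2$ we have
\begin{equation}\label{eq:conic}
u^2-P(l)/4=\eta(m-Q(v)).
\end{equation}
Insert \eqref{eq:add} and apply Poisson summation to $l$ in classes modulo $c$. The left side of \eqref{eq:main} becomes
\[
\zeta(2s)\sum_{h\in\Z}\sum_{c\ge1}\frac{\widehat\omega(h/c)}{c^{2+s}}\sideset{}{^*}\sum_{d\bmod c}\ \sum_{v\in(\beta+\Z^2)/c\Z^2}e\Bigl(\frac{hv_1+d(m-Q(v))}c\Bigr).
\]
The term $h=0$ is $\widehat\omega(0)\Sg(s)$. Since $(\alpha_h,v)=hv_1$ and $Q(\alpha_h)=h^2/N$, formula \eqref{eq:shintani} shows that the sum over $d$ and $v$ equals
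\[
i^{-\delta}c\sqrt N\,S_c(\ee_{\alpha_h},h^2/N;\ee_\beta,m).
\]
Let $\uu_{h,j}=\ee_{\alpha_h}+(-1)^j\ee_{-\alpha_h}\in\mathcal V_{j+\delta}$. Pairing $h$ with $-h$, we find that the remaining terms give
\[
i^{-\delta}\sqrt N\zeta(2s)\sum_{j=0,1}\sum_{h\ge1}\frac1{h^s}\sum_{c\ge1}\frac{S_c(\uu_{h,j},h^2/N;\ee_\beta,m)}c\psi_j\Bigl(\frac{2\pi Rh}c\Bigr).
\]
As $2\pi Rh=4\pi\sqrt{|m|h^2/N}$, Lemma \ref{lem:kuz} applies. For $j_f=j$ we have $\langle c_f(h^2/N),\uu_{h,j}\rangle=2c_f(\alpha_h,h^2/N)$. Lemmas \ref{lem:ls} and \ref{lem:bessel} allow us to take the sum over $h$ inside.
\end{proof}

\begin{lem}\label{lem:diag}
For arbitrary $P$ and $g$, the function $\Sg_{P,g}(s)/\zeta(2s)$ is holomorphic for $\Re s>0$. If $P$ is normalized and $g=1$, it is positive at $s=1/2$.
\end{lem}

\begin{proof}
By splitting into residue classes we may assume that $P$ is normalized and $g=1$. By \eqref{eq:conic},
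\[
\frac{\Sg(s)}{\zeta(2s)}=\prod_p(1-p^{-s})\sum_{n\ge0}\frac{r(p^n)}{p^{n(1+s)}},
\]
where $r(q)$ counts the $v\in(\beta+\Z^2)/q\Z^2$ with $Q(v)\equiv m\pmod q$. The conic $Q=m$ is smooth, so $p^{-n}r(p^n)$ is eventually constant by Hensel's lemma. For $p\nmid2A\Delta$ and $n\ge1$ it equals $1-\chi(p)/p$, and the Euler factor is $1-\chi(p)p^{-1-s}$. Both claims follow.
\end{proof}

\section{Special functions}\label{sec:special}

Put $k'=1$ if $k=1$ and $m>0$, and $k'=0$ otherwise. For $k\le1$, the classical integrals \cite[\S\S6.21, 6.22]{Wat} give
\begin{equation}\label{eq:mehler}
\BB_f(x)=8i^k\varpi_f(t\coth\pi t)^{k'}\int_0^\infty\tau(x,u)\cos(2tu)\,du.
\end{equation}
Here $\tau=\cos(x\sinh u)$ if $m<0$. If $m>0$, then $\tau=\cos(x\cosh u)$ for $k=0$ and $\tau=\sin(x\cosh u)$ for $k=1$. For all $k$ we have $\mathcal D\BB_f=-4t_f^2\BB_f$, where $\mathcal D=(x\partial_x)^2+\sgn(m)x^2$.

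\begin{lem}\label{lem:bessel}
Let $\psi(x)=x^s\phi(x)$ with $\phi$ Schwartz and $\Re s>2\nu_f+\ep$. For every integer $r\ge0$,
\[
\int_0^\infty\BB_f\psi\frac{dx}x\ll_{r,\ep}\frac{\varpi_f}{(1+|t_f|)^{2r-2}}\int_0^\infty\Bigl(1+\frac1x\Bigr)^{2\nu_f+\ep}\bigl(|\psi|+|\mathcal D^r\psi|\bigr)\frac{dx}x.
\]
\end{lem}

\begin{proof}
Estimate \eqref{eq:mehler} trivially for $e^u\le3+1/x$, and integrate by parts once in the remaining range. This gives $\BB_f(x)\ll\varpi_f(1+|t_f|)^2(1+1/x)^{2\nu_f+\ep}$. For $k\ge2$ the same bound follows from $|J_{k-1}|\le1$. It remains to note that $\mathcal D$ is symmetric with respect to $dx/x$.
\end{proof}

\begin{lem}\label{lem:special}
Let $k\le1$, $j=0$ and $2it_f=\pm(1-s)$, with $s$ near $1+i$. Then $\Psi(f)$ equals $\int\omega(y-l_0)\XX(P(y),s)dy$ times a factor independent of $\omega$.
\end{lem}

\begin{proof}
Here $k=\delta$. Put $\lambda=1-s$. Up to a constant, $\XX(P(l_0+Ry),s)$ is $|y^2-\sgn m|^{\lambda-1/2}$, multiplied by $\cos(\pi\lambda/2)$ where $P>0$ and by $\sin(\pi\lambda/2)$ where $P<0$. By Parseval's formula it suffices to show that its cosine transform is a non-zero multiple of $x^{-\lambda}\BB_f(x)$.

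For $m<0$ this is Basset's integral \cite[\S6.16]{Wat}. For $m>0$, put $c=\sqrt\pi\,2^{\lambda-1}\Gamma(\lambda+1/2)$. By \cite[\S\S3.3, 6.13]{Wat},
\begin{align*}
\int_0^1(1-y^2)^{\lambda-1/2}\cos(xy)dy&=cx^{-\lambda}J_\lambda(x),\\
\int_1^\infty(y^2-1)^{\lambda-1/2}\cos(xy)dy&=cx^{-\lambda}\frac{J_{-\lambda}(x)\cos\pi\lambda-J_\lambda(x)}{\sin\pi\lambda}.
\end{align*}
The relevant combination is $cx^{-\lambda}\cos\pi\lambda$ times
\[
\frac{J_{-\lambda}-J_\lambda}{2\sin(\pi\lambda/2)}\quad(\eta=1),\qquad\frac{J_{-\lambda}+J_\lambda}{2\cos(\pi\lambda/2)}\quad(\eta=-1),
\]
as required.
\end{proof}

\section{Symmetric square $L$-functions}\label{sec:sym}

For $(h,N)=1$, the set of integral matrices $\equiv hI\pmod N$ of determinant $h^2$ is stable under conjugation by $\Gamma$ and under $\gamma\mapsto h^2\gamma^{-1}$. It therefore defines a self-adjoint Hecke operator on our forms,
\[
\mathcal T_hf(z)=\frac1h\sum_{ad=h^2}\sum_{b\bmod d}\rho(\sigma_a)f\Bigl(\frac{az+bN}d\Bigr),\qquad\sigma_a\equiv\begin{pmatrix}h\bar a&0\\0&a\bar h\end{pmatrix}\bmod N.
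\]
On scalar forms $\varphi(z/N)$, with $\varphi$ of level $N^2$ and nebentypus $\xi$, the same set acts as $\bar\xi(h)T_{h^2}$. Hence the cusp forms may be chosen so that $\mathcal T_hf=\lambda_f(h)f$, where $\lambda_f(h)=\bar\xi(h)\lambda_\varphi(h^2)$ for a newform $\varphi$.

\begin{lem}\label{lem:euler}
If $f$ is an eigenfunction of all $\mathcal T_h$ with real eigenvalues $\lambda_f(h)$, then
\[
L(s,f)=\zeta(2s)\sum_{(h,N)=1}\frac{\chi(h)\lambda_f(h)}{h^s}\sum_{h\mid N^\infty}\frac{\overline{c_f(\alpha_h,h^2/N)}}{h^s}.
\]
In particular, for cusp forms the Euler factors at $p\nmid N$ are those of $L(s,\operatorname{sym}^2\varphi\otimes\bar\xi\chi)$.
\end{lem}

\begin{proof}
If $(Nn,h)=1$, only $a=1$ contributes to the $n$-th coefficient of $\mathcal T_hf$. By \eqref{eq:torus} we get $\chi(h)c_f(h\alpha,h^2n)=\lambda_f(h)c_f(\alpha,n)$. Now take $\alpha=\alpha_{h_0}$ and $n=h_0^2/N$ with $h_0\mid N^\infty$.
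\end{proof}

Define
\[
G_f(s)=\pi^{-3s/2}\begin{cases}\Gamma(\frac{s+\delta}2)\Gamma(\frac{s+j}2+it_f)\Gamma(\frac{s+j}2-it_f),&k\le1,\\[2pt]
\Gamma(\frac{s+1-\delta}2)\Gamma(\frac{s+k-1}2)\Gamma(\frac{s+k}2),&k\ge2.\end{cases}
\]
Let $p_f(s)=s(1-s)(s^2+4t_f^2)((1-s)^2+4t_f^2)$ for Eisenstein series with $j=0$, and $p_f(s)=s(1-s)$ otherwise.

\begin{lem}\label{lem:feL}
The function $\Lambda(s,f)=N^{s/2}p_f(s)G_f(s)L(s,f)$ is entire, grows at most exponentially in vertical strips, and satisfies $\Lambda(s,f)=\Lambda(1-s,f)$. For Eisenstein series it extends holomorphically in $(s,t)$ for $t$ near any non-zero real number.
\end{lem}

\begin{proof}
We use Shimura's method \cite{Shm}. Write $\rho=\rho_1\otimes\rho_2$ according to the two variables of $Q$. The theta series
\[
\Theta_j(z)=y^{1/4+j/2}\sum_{h\in\Z}h^je(h^2z/N)\ee_{2h/N}
\]
has weight $1/2+j$ for $\rho_1$. Put $w=s/2+1/4$ and $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. For $n\in\Z$, let $E^{(n)}$ be the Eisenstein series for $\rho_2$ of weight $2n-\eta/2$ with seed $y^w\ee_0$. By \eqref{eq:shintani} and \eqref{eq:add}, the sum over $c$ in its coefficient of index $-\eta D/4$ equals $e(-\eta/8)\LL_D(s)/(\sqrt2\zeta(2s))$. Hence \eqref{eq:fourier}, its analogue for the index $0$ and the duplication formula give
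\begin{multline*}
\zeta^*(2s)E^{(0)}=\bigl(\zeta^*(2s)y^w+\zeta^*(2-2s)y^{1-w}\bigr)\ee_0\\
+\sum_{D\ne0}\frac{\LL^*_D(s)}{\pi^{1/4}|D|^{3/4}}W_{\frac{\sgn D}4,\frac s2-\frac14}(\pi|D|y)e(-\eta Dx/4)\ee_{D/2},
\end{multline*}
where $\LL_D^*(s)=(|D|/\pi)^{s/2}\Gamma(\frac s2+\frac{1-\sgn D}4)\LL_D(s)$. By \eqref{eq:fe} this is invariant under $s\mapsto1-s$. It has at most simple poles at $s=0,1$ and no others, and it grows at most exponentially in vertical strips.

Take $n=(k-\delta-j)/2$. Then $n\ge0$, except that $n=-1$ when $k=0$ and $\delta=j=1$. Applying the Maass raising or lowering operators, we see that the same properties hold for $E^*=a(s)E^{(n)}$. Here $a(s)=\zeta^*(2s)(\frac{s+\delta}2)_n$ for $n\ge0$, with the Pochhammer symbol, and $a(s)=\zeta^*(2s)s/2$ for $n=-1$. The constant term of $E^*$ is $(a(s)y^w+a(1-s)y^{1-w})\ee_0$.

If $f$ is cuspidal or $j=1$, then $\langle\Theta_j\otimes E^*,f\rangle$ converges for all $s\ne0,1$. By unfolding and \eqref{eq:mellin} it equals
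\begin{equation}\label{eq:unfold}
4\sqrt\pi\Bigl(\frac N{4\pi}\Bigr)^{\frac{s+j}2}\frac{\Gamma(\frac{s+j}2+it_f)\Gamma(\frac{s+j}2-it_f)}{\Gamma(\frac{s+1+j-k}2)}\frac{a(s)}{\zeta(2s)}L(s,f).
\end{equation}
By the duplication formula this is a constant multiple of $N^{s/2}G_f(s)L(s,f)$.

In the remaining case we regularize as in \cite{Z2}. Let $\sum_\pm b_\pm y^{1/2\pm it}$ be the constant term of $\overline{f_0}$. On the part $y>1$ of the standard fundamental domain, subtract from the integrand the product of the three constant terms. The new integral converges for $s\ne0,1$, is symmetric in $s$, and extends holomorphically in $t$. By unfolding, it equals \eqref{eq:unfold} plus
\[
\sum_\pm2b_\pm\Bigl(\frac{a(s)}{s\pm2it}+\frac{a(1-s)}{1-s\pm2it}\Bigr).
\]
This expression is symmetric, hence regular at $s=1/2$, and its other poles are cancelled by $p_f$.
\end{proof}

\begin{lem}\label{lem:moment}
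{\rm(a)} For $s$ in a compact set, $\|p_f(s)L(s,f)\|_M\ll_N1$ if $M$ is large enough.

{\rm(b)} There is an absolute constant $M$ such that $\|L(s,f)\|_M\ll_{s,\ep}N^\ep$ for $\Re s=1/2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:feL},
\[
\Lambda(s,f)=\sum_{s'=s,\,1-s}\frac1{2\pi i}\int_{(c)}\Lambda(s'+z,f)e^{z^2}\frac{dz}z,\qquad c>0.
\]
On each line used below, Stirling's formula bounds $p_f(s'+z)G_f(s'+z)/G_f(s)$ by $(1+|t_f|)^{O(1)}e^{O(|z|)}$. Taking $c$ large, expanding the Dirichlet series and applying \eqref{eq:ls} and Minkowski's inequality, we get (a).

For (b), note that $|p_f(s)|\gg1$. Take $c=3$, and for the terms with $h\le\sqrt N$ move the contour to $\Re z=\ep$. No pole is crossed, since $2\theta<1/2$. By \eqref{eq:ls},
\[
\|L(s,f)\|_M^2\ll N^\ep\sum_{h\le\sqrt N}h^{-1-2\ep}+N^3\sum_{h>\sqrt N}h^{-7}(h^2/N)^2\ll N^\ep.\qedhere
\]
\end{proof}

\section{Contribution of the continuous spectrum}\label{sec:cont}

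\begin{lem}\label{lem:cont}
There is a meromorphic function $\mathfrak T(s)$ on $0<\Re s<1$, independent of $\omega$, such that \eqref{eq:main} holds with $\mathfrak T(s)$ in place of $\Sg(1-s)$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:ls}, \ref{lem:bessel} and \ref{lem:moment}(a), the integral $\mathcal Z(s)$ is holomorphic for $\Re s>1$, so Lemma \ref{lem:large} holds there. The same integral defines a meromorphic function $\mathcal Z^-(s)$ on $0<\Re s<1$.

In a small disc around $1+i$, all parts of $\mathcal Z(s)$ are holomorphic except that of the Eisenstein series with $j=0$ and $t$ near $\pm1/2$. There the integrand is holomorphic in $(s,t)$ apart from simple poles at $2it=\pm(1-s)$. Indenting the contour as in \cite[Section 6]{Bal}, we find that the continuation of $\mathcal Z$ differs from $\mathcal Z^-$ by the contributions of these two residues. By Lemma \ref{lem:special}, the difference is $\int\omega(y-l_0)\XX(P(y),s)dy$ times a factor independent of $\omega$. Consequently, the meromorphic function
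\[
\frac{\sum_l\omega(l-l_0)\LL_{P(l)}(s)-\widehat\omega(0)\Sg(s)-\mathcal Z^-(s)}{\int\omega(y-l_0)\XX(P(y),s)dy}
\]
is independent of $\omega$ on an open subset of the strip, and hence on the whole strip.
\end{proof}

\begin{lem}\label{lem:eis}
For a suitable basis $\{\uu\}$ and $f=E_\uu(\cdot,1/2+it)$,
\[
\varpi_f(1+|t|)^{k'}|c_f(\beta,m)L(1/2,f)|\ll_{P,\ep}(1+|t|)^{1/3+\ep}.
\]
\end{lem}

\begin{proof}
Choose eigenvectors $\uu$ of the diagonal matrices modulo $N$. The quantity $F(c,d)=\langle\rho(\gamma)^{-1}\uu,\ee_\alpha\rangle$ depends only on $(c,d)\bmod N$. Extend it by zero to $(c,d,N)>1$. Then $F(rc,rd)=\xi(r)F(c,d)$ for a character $\xi\bmod N$, and
\[
\sum_c\frac{S_c(\uu,0;\ee_\alpha,n)}{c^{2w}}=\frac1{NL(2w,\xi)}\sum_c\frac1{c^{2w}}\sum_{d\bmod Nc}F(c,d)e\Bigl(\frac{nd}c\Bigr).
\]
The inner sum vanishes unless $c\mid Nn$. By \eqref{eq:fourier} and the classical lower bound for $L(1+2it,\xi)$,
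\[
c_f(\alpha,n)\ll_N\frac{(|n|(1+|t|))^\ep}{|\Gamma(1/2+it+\sgn(n)k/2)|}.
\]
The action of $\mathcal T_h$ on $y^w\uu$ shows that $\lambda_f(h)=\xi(h)\sum_{ad=h^2}\bar\xi(a)(a/d)^{it}$. By Lemma \ref{lem:euler}, the part of $L(s,f)$ prime to $N$ is
\[
L(s,\chi)L(s+2it,\chi\xi)L(s-2it,\chi\bar\xi).
\]
We apply the Weyl bound in the $t$-aspect to this product, estimate the sum over $h\mid N^\infty$ trivially, and conclude by Stirling's formula.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}
Let $\Re s=1/2$, $\omega(y)=V(y/X)$ and $NX^2\ge Z=1+16|m|$. Put $Y=X/(2\pi R)$, so that $1\ll Y\ll NX$ and $Y^2\ll(NX^2/Z)(1+1/|m|)$. With $V_j$ defined like $\omega_j$, we have
\begin{equation}\label{eq:scale}
\psi_j(x)=X^{1-s}\phi_j(xY),\qquad\phi_j(x)=x^sV_j(x).
\end{equation}
Since $2\theta<1/2$, Lemma \ref{lem:bessel} gives $\Psi(f)\ll\varpi_f(1+|t_f|)^{-M}X^{1/2}Y^{2\nu_f+\ep}$ for every $M$. By Cauchy's inequality, \eqref{eq:ls2} and Lemma \ref{lem:moment}(b),
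\begin{equation}\label{eq:bound}
\sqrt N\int|\langle c_f(m),\vv\rangle L(s,f)\Psi(f)|df\ll|\vv|(NX)^{1/2+\ep}Z^{1/2}\Bigl(\frac{NX^2}Z\Bigr)^\theta.
\end{equation}
If $A<0$ and $V$ is even, then $\psi_1=0$. Only odd weights remain, and the last factor can be omitted.

We now identify $\mathfrak T$. Fix $P$ and $s=1/2+i\tau$, $\tau\ne0$, with $\mathfrak T$ regular at $s$ and $1-s$. Choose $V\in C_c^\infty(1,2)$ with $\int V\ne0$ and $\int V(y)y^{-2i\tau}dy\ne0$. For large $X$, the function $\omega^*(y)=\omega(y)\XX(P(y+l_0),s)$ has the form $V^*(y/X)$ with $V^*$ in a bounded set of Schwartz functions. By \eqref{eq:fe}, the left side of \eqref{eq:main} is the same for $(\omega,s)$ and for $(\omega^*,1-s)$. Hence Lemma \ref{lem:cont} and \eqref{eq:bound} give
\[
(\Sg(s)-\mathfrak T(1-s))\int\omega+(\mathfrak T(s)-\Sg(1-s))\int\omega^*=o(X).
\]
The two integrals are asymptotic to non-zero multiples of $X$ and $X^{1-2i\tau}$, so both coefficients vanish. Thus $\mathfrak T(s)=\Sg(1-s)$ identically, and Theorem \ref{thm:1} follows.

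In Theorem \ref{thm:2} we may assume that $4\mid q$. The classes $b\bmod q$ with $P(b)\equiv2,3\pmod4$ contribute nothing. For the others, the polynomials $P(b+ql)$ are normalized and have the same $N=|A|q^2$, $\eta$ and $m=\Delta/(16|A|)$. The corresponding elements $\beta_b=((b-l_0)/q,P(b)/2)$ are distinct. Apply Theorem \ref{thm:1} with $\omega(y)=V(qy/X)$, multiply by $g(b)$ and sum over $b$. The main terms add up to the required one. The rest is bounded by \eqref{eq:bound} with $X/q$ in place of $X$ and $\vv=\sum_b\overline{g(b)}\ee_{\beta_b}$. \qed

\subsection{Proof of Theorem \ref{thm:3}}
Let $\mathfrak a(k,t)$ be the sum of $c_f(\beta,m)L(s,f)$ over the basis of Maass cusp forms of weight $k$ and eigenvalue $1/4+t^2$.

\begin{lem}\label{lem:omega}
Let $\Re s=1/2$. If $\mathfrak a(k,t_0)\ne0$ and $t_0\ne0$, then $\mathcal E(X)=\Omega(X^{1/2+2|\Im t_0|})$ for some $V$.
\end{lem}

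\begin{proof}
Let $j\equiv k+\delta\pmod 2$. Given $\phi\in C_c^\infty(0,\infty)$, choose $V$ with $\phi_j=\phi$ and $\phi_{1-j}=0$ in \eqref{eq:scale}. Then $X^{s-1}\mathcal E(X)$ is a non-zero multiple of
\[
\int_{j_f=j}c_f(\beta,m)L(s,f)I_f(Y)df,\qquad I_f(Y)=\int_0^\infty\BB_f(x/Y)\phi(x)\frac{dx}x.
\]
As $x\to0$, we have $\BB_f(x)=O_f(x)$ in weights $\ge2$. In weight $k$ and for $t=t_f\ne0$, the power series give
\[
\BB_f(x)=b(t)x^{-2it}+b(-t)x^{2it}+O_f(x),\qquad b(t)=4i^k(it)^{k'}2^{2it}\Gamma(2it).
\]
By Lemma \ref{lem:bessel} the non-exceptional spectrum contributes $O(Y^\ep)$. So if $\mathfrak a(k,i\nu)\ne0$ for some $\nu>0$, the largest such $\nu$ and a non-zero $\phi\ge0$ give $|\mathcal E(X)|\asymp X^{1/2+2\nu}$, and we are done.

Otherwise $t_0$ is real and the exceptional spectrum is absent. Take $\phi=x\Phi'$ with $\Phi\in C_c^\infty(0,\infty)$ and $\int\phi(x)x^{-2it_0-1}dx\ne0$. For $x\ll1$, the power series give $\BB_f(x)\ll\varpi_f|t_f|$ if $|t_f|\ge1$, and $x\BB_f'(x)\ll1$ if $|t_f|\le1$. Using $\mathcal D$ in the first case and one integration by parts in the second, we get $I_f(Y)\ll\varpi_f(1+|t_f|)^{-M}$ uniformly for $Y\ge1$. As $K\to\infty$, the mean
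\[
\frac1K\int_1^{e^K}I_f(Y)Y^{-2it_0}\frac{dY}Y
\]
tends to a non-zero constant if $t_f=\pm t_0$, and to $0$ otherwise. By dominated convergence, the same mean of $X^{s-1}\mathcal E(X)$ has a non-zero limit.
\end{proof}

\emph{Proof of} (i). By Theorem \ref{thm:2} and Lemma \ref{lem:diag}, the sum of $\LL_{P(l)}(1/2)$ with a non-zero, non-negative $V\in C_c^\infty(1,2)$ has order $X\log X$. So $\LL_{P(l_1)}(1/2)\ne0$ for some $l_1$ with $\lambda:=(l_1-l_0)/R>2$. Apply Theorem \ref{thm:1} with
\[
\widehat\omega(x)=T^{-1}\Phi(x/T)e(-x(l_1-l_0)),\qquad\Phi\in C_c^\infty(1,2),\quad\int\Phi=1,
\]
and let $T\to\infty$. The left side tends to $\LL_{P(l_1)}(1/2)$, and the main term tends to $0$.

We have $\psi_j(x)=T^{-1/2}\Phi_1(x/T)e^{-i\lambda x}$ with a fixed $\Phi_1\in C_c^\infty(0,\infty)$. The function $T^{-2r}\mathcal D^r\psi_j$ has the same shape, with $\Phi_1$ in a bounded set. Integrating over $x$ first in \eqref{eq:mehler} localizes $\cosh u$ or $\sinh u$ within $O(1/T)$ of $\lambda$. Thus for $k\le1$
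\[
\Psi(f)\ll\varpi_f(1+|t_f|)^{k'}T^{-3/2}(1+|t_f|/T)^{-M}.
\]
For $k\ge2$, the formula $2\pi J_{k-1}(x)=\int_0^{2\pi}e^{i(x\sin u-(k-1)u)}du$ and $\lambda>2$ give $\Psi(f)\ll\varpi_f(kT)^{-M}$.

So the weights $k\ge2$ contribute $o(1)$. By Lemma \ref{lem:eis} the Eisenstein series contribute $O(T^{-1/6+\ep})$. Each single Maass form also contributes $o(1)$. Therefore infinitely many $\mathfrak a(k,t)$ are non-zero, and Lemma \ref{lem:omega} applies.

\emph{Proof of} (ii). The eigenvalue belongs to a newform $\varphi$ of some level $q$. Let $\xi\bmod q^*$ be the primitive character inducing its nebentypus. Take $N=4q^2$ and $\eta=1$, so that $\chi$ is principal, and put
\[
\vv=\rho(\mathsf S)\sum_{x\bmod q^*}\xi(x)\ee_{(x/q^*,0)}.
\]
The sum over $x$ is $\mathsf T$-invariant, so by \eqref{eq:torus} it transforms by $\bar\xi(d)$ under $\Gamma_0(N)$. Hence $\rho(\gamma)\vv=\xi(d)\vv$ on $\Gamma^0(N)=\{\gamma:N\mid b\}$. Moreover, $\sqrt N\langle\vv,\ee_{\alpha_1}\rangle=\sum_x\xi(x)e(-x/q^*)\ne0$. Consider the cusp form of weight zero
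\[
f(z)=\sum_{\gamma\in\Gamma^0(N)\backslash\Gamma}\varphi(\gamma z/N)\rho(\gamma)^{-1}\vv.
\]

With $r=(a,N)$ we have $\varphi(\gamma z/N)=\varphi(\gamma_1(r^2z/N+x_0))$, where $x_0\in\R$ and $\gamma_1\in\Gamma$ has lower left entry $Nc/r$. Since $\varphi\circ\gamma_1$ has period $q$, the frequency $1/N$ can occur only if $r^2\mid q$. But then $\gamma_1\in\Gamma_0(q)$, the period is $1$, and so $r=1$. The cosets with $r=1$ are represented by $\mathsf T^b$, $b\bmod N$. Each contributes the same non-zero multiple of $\langle\vv,\ee_{\alpha_1}\rangle$ to $c_f(\alpha_1,1/N)$. Hence $L(s,f)\ne0$ for some $s$ with $\Re s=1/2$.

It follows that $\sum_{f'}L(s,f')f'\ne0$, where $f'$ runs over an orthonormal basis of the eigenspace of $f$. Choose $(\beta,m)$ at which this cusp form has a non-zero coefficient. For the normalized polynomial $P(l)=N(l+\beta_1)^2-4m$ we then have $\mathfrak a(0,i\nu)\ne0$, and Lemma \ref{lem:omega} applies. \qed

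\subsection{Proof of Theorem \ref{thm:4}}
Here $P$ is fixed and need not be normalized. Note that $V(l/X)=V^*((l-l_0)/X)$ with $V^*$ in a bounded set. Let $g_0$ be the periodic indicator function of the conditions $l\in\Omega_p$ for $p\mid2A\Delta$. The sum in the theorem is $\sum_r\mu(r)\mathcal S_r$, taken over square-free $r$ prime to $2A\Delta$, where
\[
\mathcal S_r=\sum_lg_r(l)V(l/X)\LL_{P(l)}(1/2),\qquad g_r(l)=g_0(l)1_{r^2\mid P(l)}.
\]
We split it at $U=X^{(3-8\theta)/(11-8\theta)}$.

\emph{Small $r$.} By \eqref{eq:zag}, for odd $p$ we have
\[
\LL_{Dp^2}(s)=\Bigl(1+p^{1-2s}-\Bigl(\frac Dp\Bigr)p^{-s}\Bigr)\LL_D(s)-p^{1-2s}\LL_{D/p^2}(s),
\]
where the last term is omitted unless $p^2\mid D$. Hence, with $E=rr_3$,
\[
1_{r^2\mid D}\LL_D(s)=\sum_{\substack{r_1r_2r_3=r\\E^2\mid D}}\mu(r_2r_3)\frac{\sigma_{1-2s}(r_1)}{r_2^sr_3^{2s-1}}\Bigl(\frac{D/E^2}{r_2}\Bigr)\LL_{D/E^2}(s).
\]
There are $O(r^\ep)$ classes $b\bmod E^2$ with $E^2\mid P(b)$. For each of them, $P(b+E^2l)/E^2$ is an integral polynomial with leading coefficient $AE^2$ and discriminant $\Delta$. Apply Theorem \ref{thm:2} to it, with length $X/E^2$ and a bounded weight of period $O(r_2)$. This is permitted, since $E\le U^2\le X^{6/11}$. The resulting error term is
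\[
\ll X^\ep r_2^{-1/2}\cdot r_2^{1/2}(r_2X)^{1/2}(X/E)^{2\theta}\le X^\ep(rX)^{1/2}(X/r)^{2\theta}.
\]

The main terms add up to $\int V(y/X)\mathfrak M_{P,g_r}(y,1/2)dy$. For the first summand of $\mathfrak M$ this follows from its definition as a mean value. For the second, use $\XX(D/E^2,s)=E^{2s-1}\XX(D,s)$, and note that multiplication by $E^{2s-1}$ changes $\sigma_{1-2s}(r_1)r_2^{-s}r_3^{1-2s}$ into its value at $1-s$. The total error from $r\le U$ is therefore
\begin{equation}\label{eq:small}
\ll X^{1/2+\ep}U^{3/2}(X/U)^{2\theta}.
\end{equation}

\emph{The main term.} By the Chinese remainder theorem, $\Sg_{P,g_r}(s)$ is the product over $p$ of the integrals of the Euler factor of $\LL_{P(l)}(s)$ over the subsets of $\Z_p$ cut out by $g_r$. For $p\mid r$, the set where $p^{2n}\mid P(l)$ has measure at most $2p^{-2n}$. By \eqref{eq:zag} and the proof of Lemma \ref{lem:diag}, it follows that $\Sg_{P,g_r}(s)/\zeta(2s)\ll r^{-2+3\ep}$ for $|s-1/2|\le\ep$.

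By the maximum principle, we may thus extend the sum of the main terms to all $r$ at the cost of $O(X^{1+\ep}/U)$. We have $\sum_r\mu(r)\Sg_{P,g_r}(s)=\zeta(2s)H(s)$ with the absolutely convergent product
\[
H(s)=\prod_p(1-p^{-2s})\int_{\Omega_p}\bigl(1-\chi_{P(l)}(p)p^{-s}\bigr)^{-1}dl.
\]
Every $\Omega_p$ is open and non-empty, so $c_P=H(1/2)>0$. At $s=1/2$ the corresponding density equals $\frac12c_P\log|P(y)|$ plus a constant depending on $\sgn P(y)$. Integration against $V(y/X)$ gives the stated main term, up to $O(\log X)$.

\emph{Large $r$.} For $g_0(l)\ne0$ write $P(l)=D_0F^2$, so that $(F,2A\Delta)=1$. By \eqref{eq:zag}, the terms with $r>U$ contribute
\[
\ll X^\ep\sum_{|l|\ll X,\ F>U}|L(1/2,\chi_{D_0})|.
\]
For $U\le G\ll X$, the number of $l$ with $G<F\le2G$ is $\ll X^\ep(X/G+G)$. As in Estermann's argument \cite{Est}, each $D_0$ occurs $O(\log X)$ times, because $(l,F)$ solves the Pell equation $(2Al+B)^2-4AD_0F^2=\Delta$. Heath-Brown \cite[Theorem 2]{HB} proved that
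\begin{equation}\label{eq:hb}
\sum_{|D_0|\le K}|L(1/2,\chi_{D_0})|^4\ll K^{1+\ep}.
\end{equation}
By H\"older's inequality, this range of $F$ contributes
\begin{equation}\label{eq:largeR}
\ll X^\ep(X/G+G)^{3/4}(X/G)^{1/2}\ll X^\ep\bigl((X/U)^{5/4}+X^{3/4}\bigr).
\end{equation}
With our choice of $U$, both \eqref{eq:small} and \eqref{eq:largeR} are $O(X^{10/(11-8\theta)+\ep})$.

Finally, let $\mathcal N$ be the number of $1\le l\le X$ with $P(l)$ fundamental and $L(1/2,\chi_{P(l)})\ne0$. Take a non-zero $V\ge0$ supported in $(0,1)$. H\"older's inequality and \eqref{eq:hb} give $X\ll\mathcal N^{3/4}X^{1/2+\ep}$, which proves the last assertion. \qed

\end{document}
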